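\documentclass[11pt,a4paper]{article}
\usepackage{jcappub}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\gcc}{\,\mathrm{g\,cm^{-3}}}

\title{Closing the allowed range of Barrow cosmology: local gravity bounds and consequences for LISA standard sirens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We consider the cosmological model obtained by inserting the Barrow entropy of the apparent horizon into the local entropy balance relation. Cosmological data limit its deformation exponent to $\Delta\lesssim10^{-3}$, and forecasts with Laser Interferometer Space Antenna (LISA) standard sirens reach the same level. Energy-momentum conservation requires a potential term that is missing from the field equations used in those analyses. The thermal history fixes this term up to terrestrial densities, so the model can be tested locally with no parameter other than $\Delta$. Assuming that the same potential governs the universe and the Solar System, we derive nonlinear bounds on the resulting scalar force and compare them with published Cassini, lunar ranging, oceanic and laboratory measurements. Together with an analysis of the matter era, they give $-10^{-21}<\Delta\le0$. The whole fractal range $0<\Delta\le1$ is excluded, and gravitational wave and electromagnetic luminosity distances agree to three parts in $10^{20}$.}

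\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Horizons carry an entropy and a temperature \cite{bek,haw}, and Jacobson showed that the Clausius relation on local causal horizons implies Einstein's equations \cite{jac}. If the entropy per unit area varies from point to point, an entropy production term enters and the field equations change \cite{egj}. A departure from the area law can therefore be tested as a theory of gravity.

One widely studied departure is the Barrow entropy \cite{barrow},
\begin{equation}\label{S}
S=\Big(\frac{A}{A_0}\Big)^{1+\Delta/2}\;,
\end{equation}
where $0<\Delta\le1$ describes a fractal horizon. Negative exponents are also of interest. They correspond to Tsallis entropy with an index below unity \cite{tsallis}, and some recent fits mildly prefer them \cite{desi}. See \cite{review} for a review.

Asghari and Sheykhi \cite{as} inserted (\ref{S}) into the entropy balance relation, with $A$ the area of the cosmological apparent horizon, and obtained $\Delta<1.5\times10^{-3}$. Asghari, Allahyari and Mota \cite{aam} extended the model to gravitational waves (GWs). They found $\Delta<2.0\times10^{-3}$ from current data and at best $\Delta<1.2\times10^{-3}$ with mock LISA standard sirens, together with a slight easing of the Hubble tension. These are 95\% limits. In a related formulation that modifies only the Friedmann equations, nucleosynthesis gives $\Delta\lesssim1.4\times10^{-4}$ \cite{bbn}, and dark matter freeze-out gives $\Delta\gtrsim-2\times10^{-5}$ \cite{gl}.

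Covariant versions have also been explored. A generalized entropy implies a varying gravitational coupling \cite{lu}, and Gohar estimated $|\Delta|\lesssim10^{-3}$ in a scalar-tensor realization \cite{gohar}. Power-law entropies have been associated with power-law $f(R)$ Lagrangians \cite{dl,anand}. The closest work to ours is that of Anand et al.\ \cite{anand}. They find $f\propto R^{1-\Delta/2}$ when the entropy is matched on de Sitter horizons, so that $\Delta>0$ has the Dolgov-Kawasaki instability \cite{dk}. The stability criterion is reversed when it is matched on black holes of fixed mass. They leave the matter era and local tests open. For $f\propto R^n$, Clifton and Barrow obtained $0\le n-1<7.2\times10^{-19}$ from perihelion precession in a particular exact vacuum solution \cite{cb}. This would translate into $|\Delta|<1.4\times10^{-18}$, the strongest related limit known to us.

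The present work shows that the model of \cite{as,aam}, once made compatible with energy-momentum conservation, requires
\begin{equation}\label{main}
-10^{-21}<\Delta\le0
\end{equation}
under the assumptions of section \ref{sec2}. This is eighteen orders of magnitude below the LISA forecast. The same argument improves the limit on $R^n$ gravity by three orders of magnitude.

Several ingredients are borrowed. The $f(R)$ structure of the entropy balance relation is due to \cite{egj}. Reconstructing a screened scalar from its cosmological history is the tomographic idea of \cite{tomo}. Chameleon screening \cite{kw} has been applied to $f(R)$ models in the Solar System \cite{ct,gulin,bisabr,saaidi} and in the laboratory \cite{brax}, and the oceanic test of Newton's law was proposed in \cite{stacey}. Our main new tools are two nonlinear inequalities, for the ocean and for the laboratory, which need no thin-shell approximation and no model of the laboratory's surroundings. We also show that, for small $\Delta>0$, no choice of homogeneous quantum state avoids the instability.

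Section \ref{sec2} contains the field equations and the propagation of GWs. Section \ref{sec3} lists the measurements, section \ref{sec4} derives the constraints, and section \ref{sec5} concludes. We set $c=\hbar=k_\mathrm{B}=1$. All numbers are published values or evaluations of the formulas given below.

\section{Barrow cosmology}\label{sec2}

\subsection{Modified field equations}

Let $F=4G\,\dd S/\dd A$, with the constant $G$ chosen so that $F=1$ on the background today. In a flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) universe $A=4\pi/H^2$, and so
\begin{equation}\label{F}
F=(H/H_0)^{-\Delta}\;.
\end{equation}
The entropy balance relation of \cite{egj,as,aam} states that, for all null vectors $k^\mu$,
\begin{equation}\label{balance}
\big(FR_{\mu\nu}-\nabla_\mu\nabla_\nu F-8\pi G\,T_{\mu\nu}\big)k^\mu k^\nu=0\;.
\end{equation}
Equivalently, there is a scalar $V$ such that
\begin{equation}\label{field}
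FG_{\mu\nu}-\nabla_\mu\nabla_\nu F+g_{\mu\nu}\Box F+\tfrac12Vg_{\mu\nu}=8\pi G\,T_{\mu\nu}\;.
\end{equation}
We take the divergence and use $\Box\nabla_\nu F-\nabla_\nu\Box F=R_{\mu\nu}\nabla^\mu F$. Conservation of $T_{\mu\nu}$ is then equivalent to
\begin{equation}\label{dV}
\nabla_\nu V=R\,\nabla_\nu F\;.
\end{equation}
The field equations of \cite{as,aam} have $V=0$, because $\partial_\nu(RA^{\Delta/2})$ is there replaced by $A^{\Delta/2}\partial_\nu R$. By (\ref{dV}) they require $\Delta R\dot H=0$, which for $\Delta\neq0$ is incompatible with the observed expansion. The term $V$ must therefore be kept.

Equation (\ref{dV}) makes $V$ locally a function of $F$, and (\ref{field}) then follows from the Lagrangian $(FR-V)/16\pi G$. Its trace is
\begin{equation}\label{trace}
\Box F=\frac{8\pi G}{3}\big(\varrho-\Theta\big)\;,\qquad
\varrho\equiv\frac{FR-2V}{8\pi G}\;,\qquad \Theta\equiv\rho-3p\;.
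\end{equation}
Thus $F$ obeys its own wave equation, and no definition of $A$ away from FLRW is needed. We label the field everywhere by a variable $x$, defined by
\begin{equation}
\ln F=-\Delta\,x\;,
\end{equation}
so that $x=\ln(H/H_0)$ on the background. Our assumptions are as follows.
\begin{itemize}
\item[(A1)] Equation (\ref{balance}) holds at every point, matter is conserved, and (\ref{F}) holds on the background.
\item[(A2)] Since the temperature $T=1$ MeV, the universe has had the standard matter content, with cold dark matter and a cosmological constant. The expansion is smooth, meaning that $\epsilon=-\dot H/H^2$ and its first two derivatives with respect to $\ln a$ are at most of order unity.
\item[(A3)] $V(F)$ is single valued, and the Solar System is a weak-field region on its cosmological branch. That is, $|\ln F|\le10^{-4}$ there, and $F$ takes only values that the background takes at some time after $T=1$ MeV, the future included.
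\end{itemize}

A prime will denote $\dd/\dd\ln a$. We count the cosmological constant as part of $\rho$, so that $V=0$ today. On the background, (\ref{field}) and (\ref{trace}) give
\begin{align}
3FH^2(1+\Delta\epsilon)&=8\pi G\rho+\tfrac12V\;,\label{fried}\\
\varrho&=\Theta-\Delta\,\frac{3FH^2}{8\pi G}\big[\epsilon'+(3-\epsilon)\epsilon+\Delta\epsilon^2\big]\;.\label{tomo}
\end{align}
Since $V=O(\Delta H^2)$ by (\ref{dV}), the expansion is standard up to relative corrections of order $|\Delta|(1+|x|)$. Equation (\ref{tomo}) then determines the function $\varrho(x)$. For small $\Delta$, it is the value of $\rho-3p$ at the epoch when $H=H_0e^x$.

We also need the scalar perturbations of the matter era. For dust, (\ref{F})--(\ref{dV}) have the exact solution $F\propto a^\alpha$, with
\begin{equation}\label{dust}
\alpha=\frac{3\Delta}{2-\Delta}\;,\quad \epsilon=\frac{3+\alpha}{2}\;,\quad R=3(1-\alpha)H^2\;,\quad
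\Omega\equiv\frac{8\pi G\rho}{3FH^2}=1+\frac{7\alpha-\alpha^2}{6}\;.
\end{equation}
We use the synchronous gauge comoving with the dust. Let $u^\mu$ be the dust velocity, $\theta$ its expansion and $D^2$ the spatial Laplacian. Then $\Box F=-\ddot F-\theta\dot F+D^2F$, and (\ref{field}) gives
\begin{equation}\label{uu}
FR_{\mu\nu}u^\mu u^\nu=8\pi G\rho-\theta\dot F+D^2F-\tfrac12(FR-V)\;.
\end{equation}
Define $\chi=\delta F/F$, $\delta_m=\delta\rho/\rho$ and $K=k/(aH)$. The continuity and Raychaudhuri equations give $\delta\theta=-\dot\delta_m$ and $\delta(R_{\mu\nu}u^\mu u^\nu)=\ddot\delta_m+2H\dot\delta_m$. For $k\ne0$, the spatial and time components of (\ref{dV}) give $\delta V=R\,\delta F$ and $\delta R=(\dot R/\dot F)\delta F=-2R\chi/\Delta$, without use of (A3). With $\mu^2=(1-\alpha)(1+2/\Delta)$, the linearized forms of (\ref{trace}) and (\ref{uu}) are
\begin{align}
\chi''+\tfrac32(1+\alpha)\chi'+\big(\alpha\epsilon+K^2-\mu^2\big)\chi&=\Omega\,\delta_m+\alpha\,\delta_m'\;,\\
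\delta_m''+\tfrac12(1-3\alpha)\delta_m'-3\Omega\,\delta_m&=-3\chi'-\big(3+3\alpha+K^2-\tfrac32\mu^2\big)\chi\;.
\end{align}
The variable $y=\delta_m-\frac32\chi$ removes the large coefficient $\mu^2$ from the second equation:
\begin{align}
\chi''+\tfrac32\chi'-(\nu^2-K^2)\chi&=\Omega y+\alpha y'\;,\label{p1}\\
y''+\tfrac12y'-\tfrac32\Omega y&=-\tfrac34(2-3\alpha)\chi'-\big[\tfrac38(2-5\alpha-\alpha^2)-\tfrac12K^2\big]\chi\;,\label{p2}
\end{align}
where $\nu^2=2/\Delta-\frac12-\frac74\alpha-\frac34\alpha^2$.

\subsection{Weak-field limit}

Consider a static metric $\dd s^2=-(1+2\Psi)\dd t^2+(1-2\Phi)\dd\vec r^{\,2}$ with nonrelativistic matter, and let $\nabla^2U=-4\pi G\rho$. We expand in the potentials and in $\ln F$, but not in $x$. The term $V$ in (\ref{field}) is of order $\Delta R$ and is negligible. The traceless $ij$ equation gives $\Phi-\Psi=\ln F$, and the $00$ equation gives $\nabla^2(2\Phi-\ln F)=8\pi G\rho$. Hence
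\begin{equation}\label{weak}
\Psi=-U-\tfrac12\ln F\;,\qquad \Phi+\Psi=-2U\;,\qquad (-\Delta)\,\nabla^2x=\frac{8\pi G}{3}\big[\varrho(x)-\rho\big]\;.
\end{equation}
For a spherical body of mass $M$, we define the fractional scalar charge
\begin{equation}\label{q}
q(r)=\frac{4\pi}{M}\int_0^r(\rho-\varrho)\,s^2\dd s\;,\qquad\text{so that}\qquad \frac{\dd\ln F}{\dd r}=-\frac{2GM}{3r^2}\,q(r)\;.
\end{equation}
A test body falls with acceleration $(1+q/3)GM/r^2$, whereas light responds only to $GM$. The post-Newtonian parameter $\gamma$ is therefore
\begin{equation}\label{gamma}
\gamma=\frac{3-q}{3+q}\;.
\end{equation}
For an extended body with its own charge $q_b$, the factor $1+q/3$ becomes $1+q\,q_b/3$ \cite{kw,hns}. As usual, we treat each Solar System body as spherical, in the locally uniform field of the others.

\subsection{Modified gravitational wave propagation}

The transverse traceless part of (\ref{field}) is
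\begin{equation}
\ddot h_{(+,\times)}+(3+\Delta\epsilon)H\dot h_{(+,\times)}+\frac{k^2}{a^2}h_{(+,\times)}=0\;.
\end{equation}
In \cite{aam} the friction correction carries an extra factor $a^2$, which cannot be present because the normalization of $a$ is arbitrary. Inside the horizon the amplitude falls as $1/(a\sqrt F)$, so the usual argument \cite{belgacem} gives
\begin{equation}\label{dgw}
d_L^\mathrm{gw}(z)=d_L^\mathrm{em}(z)\,\big[H(z)/H_0\big]^{\Delta/2}\;.
\end{equation}
In an inhomogeneous universe the ratio of the distances is $\sqrt{F_o/F_s}$, with $F$ evaluated locally at the observer and at the source \cite{dalang}. Thus
\begin{equation}\label{dgwloc}
d_L^\mathrm{gw}/d_L^\mathrm{em}=\exp\big[\tfrac12\Delta\,(x_s-x_o)\big]\;.
\end{equation}

\section{Observational probes}\label{sec3}

We use the following inputs. Values of Newton's constant are in units of $10^{-11}\,\mathrm{m^3\,kg^{-1}\,s^{-2}}$.

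\begin{itemize}
\item \textbf{Thermal history:} We take $H_0=67.4\,\mathrm{km\,s^{-1}\,Mpc^{-1}}$, $\Omega_{\mathrm M,0}=0.315$ and $\Omega_{\mathrm R,0}=9.2\times10^{-5}$ \cite{planck}. The trace $\Theta$ comes from matter, the cosmological constant and electron-positron pairs. The pairs contribute
\begin{equation}\label{pairs}
\Theta_e=\frac{2m_e^3T}{\pi^2}\sum_{j\ge1}\frac{(-1)^{j+1}}{j}K_1\Big(\frac{jm_e}{T}\Big)\;,\qquad m_e^4=1.58\times10^4\gcc\;,
\end{equation}
where $K_1$ is a modified Bessel function. Table \ref{tab1} gives the values needed below.

\item \textbf{Cassini:} The time delay measurement gives $\gamma-1=(2.1\pm2.3)\times10^{-5}$ \cite{cassini}. It refers to the ephemeris value of the Sun's attraction, which also fits the orbits of test bodies near 1 AU, such as the asteroid Bennu \cite{bennu}. It therefore constrains $q_\odot(1\,\mathrm{AU})$ through (\ref{gamma}). We also use the fact that the Sun binds comets at $10^4$ AU \cite{oort}.

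\item \textbf{Lunar laser ranging:} The fractional difference between the accelerations of the Earth and the Moon towards the Sun is $\eta_\mathrm{EM}=(-0.8\pm1.3)\times10^{-13}$ \cite{llr}.

\item \textbf{Oceanic gravimetry:} Gravity profiles down to a depth of 5000 m give $G_\mathrm{oc}=6.677\pm0.013$ \cite{ocean}.

\item \textbf{Torsion balance:} Gundlach and Merkowitz found $G_\mathrm{lab}=6.674215\pm0.000092$ \cite{gm}, so that
\begin{equation}\label{obs}
G_\mathrm{oc}/G_\mathrm{lab}=1.0004\pm0.0020\;.
\end{equation}
Their pendulum is a thin plate of width $D=7.6$ cm and height 4.16 cm. It is attracted by four spheres, centred at $r_\perp=16.76$ cm from its axis and $r_c=18.1$ cm from its centre. Every point of the plate lies between 13.8 and 22.5 cm from each sphere's centre.
\end{itemize}

\begin{table}[ht]
\centering
\caption{The trace $\Theta=\rho-3p$ along the standard thermal history.}\label{tab1}
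\begin{tabular}{|c|c|c|c|c|}
\hline
epoch & $1+z=10^4$ & $m_e/T=8$ & $m_e/T=5$ & $m_e/T=3.4$\\ \hline
$x=\ln(H/H_0)$ & $x_*=13.9$ & $x_1=34.2$ & $35.3$ & $36.2$\\
$\Theta\;[\mathrm{g\,cm^{-3}}]$ & $2.7\times10^{-18}$ & $0.062$ & $2.6$ & $23.3$\\ \hline
\end{tabular}
\end{table}

For $\Delta<0$, the thermal history enters only through four properties of $\varrho(x)$, with densities in $\mathrm{g\,cm^{-3}}$. The first two hold for $|\Delta|<10^{-5}$, and the last two are needed only for $|\Delta|\le10^{-11}$.
\begin{itemize}
\item[(P1)] The range of $x$ in (A3) lies within $[-1,41]$, and $\varrho$ is positive and increasing on it.
\item[(P2)] There is an $x_*$ between 12 and 14 with $\varrho(x_*)\ge2.6\times10^{-18}$, and $\varrho(x)\le3\times10^{-18}e^{2(x-x_*)}$ for $x_*\le x\le x_*+13$.
\item[(P3)] There is an $x_1\le35$ with $\varrho(x_1)=0.062$, $\varrho(x_1+\frac12)\le0.56$ and $\varrho(x_1+\frac32)\ge1$. Moreover $\varrho(x)\le0.062\,e^{3(x-x_1)/2}$ for $x\le x_1$.
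\item[(P4)] Wherever $\varrho\le23$, we have $x\le37$ and $\dd\varrho/\dd x\le60$.
\end{itemize}

To check (P1), note that $x$ runs from $-0.2$ in the far future to $40.3$ at 1 MeV, and that $\Theta$ increases with $T$. The second term in (\ref{tomo}) matters only deep in the radiation era, where it equals $2|\Delta|\rho$ and also increases. Property (P2) holds because pairs are absent in that interval, $\rho\propto e^{2x}$, and $\Theta/\rho$ decreases with $x$.

For $|\Delta|\le10^{-11}$ we may set $\varrho=\Theta$, since $\Theta/\rho>10^{-5}$ throughout. During pair annihilation $\dd x/\dd\ln T\ge2$. Hence $m_e/T\ge8e^{-1/4}$ at $x_1+\frac12$, where (\ref{pairs}) gives $\Theta\le0.54$. Likewise $\dd\Theta/\dd x\le\frac12T\,\dd\Theta/\dd T$, which increases with $T$ and equals 58 at $m_e/T=3.4$. Finally, the exponential bound in (P3) says that $\Theta/\rho^{3/4}$ never returns to its value at $x_1$. This ratio falls as the pairs annihilate, is constant in the later radiation era, and stays below that constant afterwards.

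\section{Results}\label{sec4}

\subsection{Large exponents}\label{large}

Let $|\Delta|\ge10^{-5}$, with either sign. Assumption (A3) gives $|x|\le10$ in the Solar System. By (A2) and (\ref{tomo}), $|\varrho|$ is then at most of order $3H_0^2e^{20}/8\pi G\simeq4\times10^{-21}\gcc$. Its integral over a ball of radius 1 AU is of order $10^{-13}M_\odot$ or less, so $q_\odot=1$. This is the familiar unscreened case $\gamma=1/2$ \cite{chiba}, which Cassini excludes.

\subsection{Positive exponents}

Equation (\ref{F}) fixes the stability parameter $B=\dd\ln F/\dd\ln H$ of \cite{shs} to be $-\Delta$ at all times. The choice of branch found in \cite{anand} therefore does not arise in this model, and we can bound the growth for $\Delta>0$ directly.

Take $0<\Delta\le2\times10^{-3}$, so that $\nu>31.6$, $\alpha<0.004$ and $\Omega<1.004$. We describe the interval from $1+z_i=200$ to $1+z_f=10$ by the dust solution (\ref{dust}), neglecting a radiation fraction of at most 6\%. Modes with $k\le a_fH_f$ have $K\le1$ throughout. With $p_\pm=\chi'\pm\nu\chi$, equation (\ref{p1}) becomes
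\begin{equation}
p_\pm'=\pm\nu p_\pm+E\;,\qquad E=-\tfrac32\chi'-K^2\chi+\Omega y+\alpha y'\;.
\end{equation}
Consider the cone in which $|p_-|$, $|y|$ and $|y'|$ are all at most $p_+$. There $|\chi'|\le p_+$ and $|\chi|\le p_+/\nu$, so $|E|\le3p_+$, and (\ref{p2}) gives $|y''|\le4p_+$. It follows that $p_+'\ge(\nu-3)p_+$, while $|p_-|$, $|y|$ and $|y'|$ grow at a rate of at most $4p_+$. No solution can leave the cone, and every solution in it obeys
\begin{equation}\label{growth}
p_+(z_f)\ge20^{\,\nu-3}\,p_+(z_i)\;,\qquad 20^{\,\nu-3}>10^{37}\;.
\end{equation}
A change of the initial $\chi'$ alone lies in the cone, up to sign. The universe can therefore stay close to FLRW only if $\chi'$ is tuned to about $10^{-35}$ or better in every such mode. This argument does not use (A3).

For small $\Delta$ the uncertainty principle forbids even this tuning. With dust proper time as the clock \cite{bk} and spatial metric $h_{ij}$, the Lagrangian $(FR-V)/16\pi G$ gives the momenta
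\begin{equation}
\pi_F=-\frac{\sqrt h\,\theta}{8\pi G}\;,\qquad h_{ij}\pi^{ij}=-\frac{\sqrt h}{16\pi G}\big(2F\theta+3\dot F\big)\;.
\end{equation}
The Hamiltonian constraint reads $8\pi G\rho=\frac13F\theta^2+\theta\dot F+\dots$, where the omitted terms contain neither $\theta$ nor $\dot F$. The operator $\chi(z_i)$ generates a shift of $\pi_F$ with all other canonical variables fixed. Under this shift $\chi=0$ and $\delta\theta=-\frac32\dot\chi$, so that $8\pi G\,\delta\rho=\dot F\delta\theta$. Hence
\begin{equation}
\delta\pi_F=\frac{3a^3H}{16\pi G}\,\chi'\;,\qquad y'=0\;,\qquad y=-\frac{\alpha}{2\Omega}\,\chi'\;.
\end{equation}
These data lie in the cone. The commutator of the Fourier modes of $\chi(z_i)$ and $p_+(z_f)$ therefore has a coefficient of modulus at least $16\pi G\,20^{\,\nu-3}/(3F_ia_i^3H_i)$. In any statistically homogeneous state, the uncertainty relation for the dimensionless power spectra at $k=a_fH_f$ gives
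\begin{equation}\label{quantum}
\sqrt{\mathcal P_\chi(z_i)\,\mathcal P_{p_+}(z_f)}\;\ge\;\frac{8\pi G\,k^3}{6\pi^2F_ia_i^3H_i}\,20^{\,\nu-3}\;\ge\;\frac{8\pi GH_0^2}{6\pi^2}\,20^{\,\nu-3}\;.
\end{equation}
The last step uses $F_i\le1$ and $k^3/(a_i^3H_i)=20^{\,3-\epsilon}H_f^2\ge H_0^2$. Since $8\pi GH_0^2=3.5\times10^{-121}$, the right-hand side exceeds $10^{29}$ for $\Delta\le1.4\times10^{-4}$, and it grows exponentially with $\nu$. Small perturbations would make the left-hand side less than $\nu+1$. Thus no such state has a nearly homogeneous matter era.

This range overlaps that of section \ref{large}, so every $\Delta>0$ is excluded, however finely the initial perturbations are tuned.

\subsection{Negative exponents: the Sun and the Moon}

From now on $-10^{-5}<\Delta<0$. Since $\varrho$ increases, (\ref{weak}) obeys a comparison principle. Call $w$ a subsolution if
\begin{equation}\label{sub}
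|\Delta|\,\nabla^2w\ge\frac{8\pi G}{3}\big[\varrho(w)-\rho\big]\;.
\end{equation}
If $w\le x$ on the boundary of a bounded region, then $w\le x$ inside. Otherwise $w-x$ would be subharmonic on the set where it is positive and would vanish on the boundary of that set. Similarly, $\varrho\le\rho$ at an interior maximum of $x$.

We first bound the charge of a spherical body from below. Suppose that a fraction at least $f$ of its mass lies outside a radius $R_1$. Let $L$ be a radius outside the body, and suppose that $x(r_a)\le x_a$ at some $r_a\ge L$. We claim that, for $b>0$,
\begin{equation}\label{charge}
q(L)\ge Q-\zeta\;,\qquad Q=\min\Big\{f,\frac{3bR_1|\Delta|}{2GM}\Big\}\;,\qquad
\zeta=\frac{4\pi}{M}\int_0^L\varrho\big(x_a+b\min\{1,R_1/r\}\big)r^2\dd r\;.
\end{equation}

Assume instead that $q(L)<Q-\zeta$. Outside the body $q$ decreases outwards, so $q<Q$ on $[L,r_a]$. Now move inwards. As long as $q\le Q$ and $r\ge R_1$, integration of (\ref{q}) gives $x(r)\le x_a+bR_1/r$. The integral of $\varrho$ between $r$ and $L$ is then at most $\zeta M$, so $q(r)\le q(L)+\zeta<Q$. By continuity this persists down to $R_1$, where the matter outside $R_1$ gives $q(R_1)\le q(L)+\zeta-f<0$. Further in, $x\le x_a+b$ as long as $q\le0$, so the same negative bound on $q$ persists to the centre. This contradicts $q(0)=0$ and proves (\ref{charge}).

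For the Sun we take $L=1$ AU, $R_1=0.9R_\odot$ and $f=10^{-3}$ \cite{ssm}, so that $2GM/3R_1=1.57\times10^{-6}$. We may take $x_a=x_*$. Indeed, if $x>x_*$ everywhere between 1 and $10^4$ AU, then (P2) would give $q(10^4\,\mathrm{AU})<-17$, and the Sun would repel comets. We bound $\zeta$ with (P2), splitting the integral at $2R_1$ and $10R_1$. This gives $\zeta<3\times10^{-6}$ for $b=13$ and $\zeta<2\times10^{-9}$ for $b=9$. These two choices yield
\begin{equation}\label{qsun}
q_\odot>7.9\times10^{-5}\quad\text{for }|\Delta|\ge10^{-11}\;,\qquad
q_\odot>5\times10^{-8}\quad\text{for }|\Delta|\ge10^{-14}\;.
\end{equation}
The first inequality means $\gamma-1<-5.2\times10^{-5}$, which Cassini excludes at more than $3\sigma$.

Next let $10^{-14}\le|\Delta|\le10^{-11}$. In vacuum $x$ is subharmonic, and everywhere $x\le41\le x_*+29$. A body of radius $R_b$ at distance $r$ can therefore raise $x$ above $x_*$ by at most $29R_b/r$. At 100 lunar radii, the Moon's own field and the ambient fields of the Sun and the Earth give
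\begin{equation}
x\le x_*+29\big(\tfrac1{100}+\tfrac1{210}+\tfrac1{55}\big)<x_*+1\;.
\end{equation}
We apply (\ref{charge}) to the Moon with $L=r_a=100R_\mathrm{M}$, $x_a=x_*+1$, $b=12$, $R_1=0.4R_\mathrm{M}$ and $f=0.9$. Here $2GM/3R_1=5.23\times10^{-11}$ and $\zeta<2\times10^{-6}$, so
\begin{equation}
q_\mathrm{M}\ge\min\big\{0.9,\;2.29\times10^{11}|\Delta|\big\}-2\times10^{-6}\;.
\end{equation}

No terrestrial material is denser than $23\gcc$. The maximum principle and (P4) therefore give
\begin{equation}\label{earth}
\varrho\le23\gcc\;,\qquad x\le37\qquad\text{in and around the Earth.}
\end{equation}
Thus $x$ falls by at most 38 between $R_\oplus$ and $50R_\oplus$. Since $q$ decreases outwards and $2GM_\oplus/3R_\oplus=4.64\times10^{-10}$, equation (\ref{q}) gives $q_\oplus\le8.5\times10^{10}|\Delta|$ at $50R_\oplus$. Hence $q_\mathrm{M}-q_\oplus>1.4\times10^{-3}$ over the whole interval, and
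\begin{equation}
|\eta_\mathrm{EM}|\ge\tfrac14\,q_\odot\,(q_\mathrm{M}-q_\oplus)>10^{-11}\;.
\end{equation}
Lunar laser ranging excludes this.

\subsection{Negative exponents: the ocean and the laboratory}

Let $|\Delta|\le10^{-14}$. We show that the scalar force is screened in the ocean but acts almost fully across a torsion balance, so that the two experiments would measure different constants.

By (\ref{weak}), $\nabla^2\Psi=\frac{4\pi G}{3}(4\rho-\varrho)$. The oceanic experiment applies Gauss's law to the water column, so it measures
\begin{equation}\label{Goc}
G_\mathrm{oc}=\frac{4G}{3}\Big(1-\frac{\langle\varrho\rangle}{4\langle\rho\rangle}\Big)\;,
\end{equation}
where the brackets are depth averages and $\langle\rho\rangle\le1.06\gcc$. We need a lower bound on $\varrho$. Define
\begin{equation}
\rho_w=1\gcc\;,\qquad \ell=\Big(\frac{3|\Delta|}{8\pi G\rho_w}\Big)^{1/2}=40.1\,\mathrm{km}\,\Big(\frac{|\Delta|}{10^{-14}}\Big)^{1/2}\;,
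\end{equation}
so that (\ref{sub}) reads $\ell^2\nabla^2w\ge[\varrho(w)-\rho]/\rho_w$.

Inscribe in the Earth a ball of radius $R_0=6000$ km that touches the sea surface at the site. We use only that $\rho\ge\rho_w$ inside this ball and $\rho\ge0$ outside. Put $x_2=x_1+\frac12$, and define a radial function $w$ by
\begin{equation}
w(R_0)=x_1\;,\qquad \frac{\dd w}{\dd r}=-\frac{R_0^2}{r^2}\,\frac{\sqrt{\Gamma(w)}}{\ell}\;,\qquad
\Gamma(w)=\begin{cases}0.8\,(x_2-w)\;,& x_1\le w\le x_2\;,\\ 0.25+0.15\,e^{w-x_1}\;,& w\le x_1\;.\end{cases}
\end{equation}
Going inwards, $w$ reaches $x_2$ with zero slope within a depth $1.6\ell$, and we continue it as a constant. The function is continuously differentiable, and where it is not constant
\begin{equation}
\ell^2\nabla^2w=\frac12\Big(\frac{R_0}{r}\Big)^4\frac{\dd\Gamma}{\dd w}\;.
\end{equation}

Inside the ball this is at least $-0.42$, whereas $[\varrho(w)-\rho]/\rho_w\le-0.44$ by (P3). Outside, $\Gamma\ge\frac14$ gives $x_1-w\ge74(1-R_0/r)$. Thus $w$ reaches $-1$ at a radius below $2R_0$, and up to that radius $(R_0/r)^4\ge e^{-5.6(1-R_0/r)}\ge e^{(w-x_1)/2}$. Using (P3) again,
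\begin{equation}
\ell^2\nabla^2w\ge0.075\,e^{3(w-x_1)/2}\ge\varrho(w)/\rho_w\;.
\end{equation}
So $w$ is a subsolution, and $x\ge-1=w$ on the outer boundary. It follows that $x\ge x_1$ throughout the water column.

A second comparison improves this at depths $d>3\ell$. Take the ball of radius $d$ around such a point, with radial coordinate $s$, and define $x_3$ by $\varrho(x_3)=\rho_w(1-9\ell^2/d^2)$. If $x_3\le x_1$ there is nothing to prove. Otherwise $x_3-x_1\le\frac32$ by (P3). The function $w=x_3-(x_3-x_1)s^2/d^2$ then has $\ell^2\nabla^2w\ge-9\ell^2/d^2$, so it is a subsolution with boundary value $x_1$. Altogether,
\begin{equation}\label{oceanbound}
\varrho\ge\rho_w\max\big\{0.062,\;1-9\ell^2/d^2\big\}\;.
\end{equation}
For $3\ell<5$ km, the positive part of the second term has the depth average $(1-3\ell/5\,\mathrm{km})^2$. Equation (\ref{Goc}) now gives
\begin{equation}\label{Gocbound}
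\frac{G_\mathrm{oc}}{4G/3}\le\begin{cases}0.9854\;,&|\Delta|\le10^{-14}\;,\\ 0.80\;,&|\Delta|\le10^{-19}\;,\\ 0.77\;,&|\Delta|\le10^{-21}\;.\end{cases}
\end{equation}

We turn to the laboratory. Add a sphere of mass $M_s$ and density $\rho_s$, centred at the origin, to an arbitrary arrangement of terrestrial matter. Let $v$ be the resulting change in $\ln F$, which vanishes at infinity. Subtracting the two nonlinear equations (\ref{weak}) gives
\begin{equation}
-\nabla^2v+\mathcal M^2(\vec r)\,v=\frac{8\pi G}{3}\rho_s\;,
\end{equation}
where $\mathcal M^2$ is $8\pi G/3|\Delta|$ times a difference quotient of $\varrho(x)$. It is nonnegative everywhere. Near the Earth, (\ref{earth}) and (P4) give
\begin{equation}
\mathcal M^2\le m^2\equiv\frac{3.8\times10^{-26}}{|\Delta|}\,\mathrm{cm^{-2}}\;.
\end{equation}

Let $v_0$ be the solution with $\mathcal M=0$, and put $C=2GM_s/3$. The maximum principle gives $0\le v\le v_0\le C/r$. With $\sigma=\mathcal M^2v\ge0$, we have
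\begin{equation}
v_0(\vec r)-v(\vec r)=\int\frac{\sigma(\vec s)\,\dd^3s}{4\pi|\vec r-\vec s|}\;.
\end{equation}
The left-hand side is at most $C/r$, so the limit $r\to\infty$ shows that $\int\sigma\,\dd^3s\le4\pi C$.

We now take the gradient and split the integral at $|\vec r-\vec s|=\lambda\ge r$. In the near part we use $\sigma\le m^2C/s$, together with the fact that $1/s$ averages to $1/\max\{r,t\}$ over a sphere of radius $t$ about $\vec r$. In the far part we use the bound on $\int\sigma$. The result is
\begin{equation}
|\nabla(v-v_0)|\le m^2C\Big(1+\ln\frac{\lambda}{r}\Big)+\frac{C}{\lambda^2}\;.
\end{equation}
Choose $\lambda=\sqrt2/m$, which is below 8 km. By (\ref{weak}), the acceleration $\vec g$ caused by the sphere at an exterior point with $mr\le\sqrt2$ satisfies
\begin{equation}\label{labbound}
\Big|\vec g+\frac{4G}{3}\frac{M_s\vec r}{r^3}\Big|\le\frac{GM_s}{3}\,m^2\Lambda(r)\;,\qquad \Lambda(r)=\frac32+\ln\frac{\sqrt2}{mr}\;.
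\end{equation}
This bound includes all screening by the sphere, the pendulum, the vacuum chamber and the ground. It extends to several spheres by adding them one at a time.

In the apparatus of \cite{gm}, four spheres with coupling $4G/3$ give the plate a quadrupole angular acceleration of amplitude $8GM_sr_\perp^2/r_c^5$. An error field of size $\delta g$ changes the angular acceleration of a thin plate by at most $3\,\delta g/D$. It changes a Fourier amplitude by at most $4/\pi$ times this. Therefore
\begin{equation}\label{Glab}
\Big|\frac{G_\mathrm{lab}}{4G/3}-1\Big|\le\frac{2r_c^5}{\pi Dr_\perp^2}\,m^2\Lambda(13.8\,\mathrm{cm})<\begin{cases}0.002\;,&|\Delta|\ge10^{-19}\;,\\0.10\;,&|\Delta|\ge10^{-21}\;,\end{cases}
\end{equation}
where the geometrical factor is $580\,\mathrm{cm^2}$.

The unknown constant $G$ cancels between (\ref{Gocbound}) and (\ref{Glab}). The ratio $G_\mathrm{oc}/G_\mathrm{lab}$ is below $0.988$ for $10^{-19}\le|\Delta|\le10^{-14}$, and below $0.89$ for $10^{-21}\le|\Delta|\le10^{-19}$. Both values disagree with (\ref{obs}) by more than $6\sigma$.

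\subsection{Combined constraint and standard sirens}

Table \ref{tab2} collects the exclusions. They cover every exponent outside the interval (\ref{main}). The weakest is the Cassini exclusion at $\Delta=-10^{-11}$, which exceeds $3\sigma$.

\begin{table}[ht]
\centering
\caption{Excluded ranges of the deformation exponent.}\label{tab2}
\small
\begin{tabular}{|c|c|c|}
\hline
range & prediction & observation\\ \hline
$|\Delta|\ge10^{-5}$ & $\gamma-1=-1/2$ & $(2.1\pm2.3)\times10^{-5}$\\
$0<\Delta\le1.4\times10^{-4}$ & large fluctuations, eq.\ (\ref{quantum}) & nearly homogeneous matter era\\
$10^{-11}\le-\Delta<10^{-5}$ & $\gamma-1<-5.2\times10^{-5}$ & $(2.1\pm2.3)\times10^{-5}$\\
$10^{-14}\le-\Delta\le10^{-11}$ & $|\eta_\mathrm{EM}|>10^{-11}$ & $(-0.8\pm1.3)\times10^{-13}$\\
$10^{-19}\le-\Delta\le10^{-14}$ & $G_\mathrm{oc}/G_\mathrm{lab}<0.988$ & $1.0004\pm0.0020$\\
$10^{-21}\le-\Delta\le10^{-19}$ & $G_\mathrm{oc}/G_\mathrm{lab}<0.89$ & $1.0004\pm0.0020$\\ \hline
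\end{tabular}
\end{table}

The argument also applies to $f(R)\propto R^n$ with a cosmological constant, where $n=1-\Delta/2>1$ as in \cite{anand}. For $|\Delta|<10^{-5}$ that theory has $\varrho\simeq2.6\times10^{-29}e^{2x}\gcc$, which satisfies (P1)--(P4) with $x_*=12.7$ and $x_1=31.5$. Section \ref{large} covers larger $|\Delta|$ as before. On the same weak-field branch we therefore obtain $n-1<5\times10^{-22}$, compared with $7.2\times10^{-19}$ in \cite{cb}.

Smaller source masses reach further. For $10^{-24}\le|\Delta|\le10^{-21}$, equations (\ref{Gocbound}) and (\ref{labbound}) predict that millimetre-sized spheres a few millimetres apart attract with a constant more than 25\% above $G_\mathrm{oc}$. Westphal et al.\ measured a value about 9\% below the standard one, and attributed the difference to systematic effects \cite{westphal}. This indicates $|\Delta|<10^{-24}$. We do not include it in (\ref{main}), because we cannot assign it a confidence level.

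The consequence for standard sirens follows from (\ref{dgwloc}). For a source whose environment lies on the same branch, $|x_s-x_o|\le42$, and so
\begin{equation}
\big|d_L^\mathrm{gw}/d_L^\mathrm{em}-1\big|<3\times10^{-20}\;.
\end{equation}
In the LISA error model of \cite{aam}, peculiar velocities alone give each event a fractional distance error above $1.6\times10^{-3}$. The allowed signal is more than sixteen orders of magnitude smaller. By (\ref{fried}), the expansion rate since nucleosynthesis differs from the standard one by a fraction of order $10^{-19}$ at most, so $\Delta$ cannot affect the Hubble tension.

\section{Conclusions}\label{sec5}

When Barrow entropy is inserted into the local entropy balance relation, energy-momentum conservation turns the entropy per unit area into a scalar field with a potential fixed by the thermal history. The field couples to matter with a strength that does not vanish as $\Delta\to0$, and only its range shrinks. This is why local experiments are so much more sensitive to $\Delta$ than cosmological distances are.

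Positive exponents are excluded by Cassini or by the instability of the matter era. Negative exponents are excluded down to $|\Delta|=10^{-21}$ by Cassini, lunar laser ranging, and the agreement of the oceanic and laboratory values of Newton's constant. Of Barrow's original range, only the area law survives. A difference between GW and electromagnetic distances seen by LISA could not be attributed to this model.

These conclusions rest on (A1)--(A3). In particular, the local bounds require the Solar System to lie on the cosmological branch of $V(F)$. They do not apply to Barrow holographic dark energy, to proposals that modify only the Friedmann equations, or to theories with an additional scalar kinetic term or nonconserved matter, since these do not assume (A1). A scale-dependent exponent would change $\varrho(x)$, and could be studied with the same comparison arguments.

\end{document}
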